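\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Coss}{\operatorname{Coss}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Regularity in Cosserat elasticity]{An elementary proof of regularity for stationary solutions in Cosserat micropolar elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two regularity theorems of Y.~Li and C.~Wang for the three-dimensional Cosserat system with exponent $2\le p<3$. A stationary weak solution is regular off a closed $H^{3-p}$-null set, which is discrete if $p>2$. A stable stationary weak solution has no singular points. The first statement follows from the monotonicity formula and the maximal theorem. The second follows from one choice of test fields and the Poincar\'e inequality on $\Sp^2$, and it holds for all $p\in[2,3)$ rather than only for $p\in[2,\frac{32}{15}]$.
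\end{abstract}

\maketitle

\section{Introduction}

In the theory of elasticity that goes back to E.~and F.~Cosserat \cite{Cos}, each material point carries an orthonormal frame which turns independently of the deformation. For geometrically nonlinear models of this kind, Neff \cite{Neff} proved that minimizers exist, and Gastel \cite{Gas} proved their partial regularity. Li and Wang \cite{LW} then treated stationary and stable stationary solutions in the case of equal elastic constants. The aim of this paper is to prove both of their theorems by elementary means.

Let $\Omega\subset\R^3$ be a bounded domain. Throughout,
\[
2\le p<3,\qquad f\in L^\infty(\Omega,\R^3),\qquad M\in L^\infty(\Omega,\R^{3\times3}).
\]
The energy of a deformation $\phi\in H^1(\Omega,\R^3)$ and a microrotation $R\in W^{1,p}(\Omega,SO(3))$ is
\[
\Coss(\phi,R)=\int_\Omega\big(|R^T\nabla\phi-I_3|^2+|\nabla R|^p+\la\phi-x,f\ra+\la R,M\ra\big)\,dx.
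\]
If we expand the square and put
\[
G=M-2\nabla\phi\in L^2(\Omega,\R^{3\times3}),
\]
this becomes
\begin{equation}\label{split}
\Coss(\phi,R)=\int_\Omega\big(|\nabla R|^p+\la G,R\ra\big)+\int_\Omega\big(|\nabla\phi|^2+3+\la\phi-x,f\ra\big).
\end{equation}

\begin{definition}
The pair $(\phi,R)$ is a \emph{weak solution} of the Cosserat equation if
\begin{equation}\label{eqphi}
\Delta\phi=\dv R+\tfrac12f
\end{equation}
in distributions, and
\begin{equation}\label{eqR}
\int_\Omega\big(p|\nabla R|^{p-2}\la\nabla R,\nabla\psi\ra+\la G,\psi\ra\big)=0
\end{equation}
for all $\psi\in W^{1,p}_0\cap L^\infty(\Omega,\R^{3\times3})$ with $\psi\in T_RSO(3)$ almost everywhere.
\end{definition}

\begin{definition}
A weak solution is \emph{stationary} if $\frac{d}{dt}\big|_{t=0}\Coss(\phi_t,R_t)=0$ whenever $(\phi_t,R_t)(x)=(\phi,R)(x+tY(x))$ with $Y\in C_0^\infty(\Omega,\R^3)$.
\end{definition}

The first result is \cite[Theorem 1.3]{LW}. H\"older classes on open sets are understood locally.

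\begin{theorem}\label{main1}
Let $(\phi,R)$ be a stationary weak solution. There are $\alpha\in(0,1)$ and a relatively closed set $\Sigma\subset\Omega$ with $H^{3-p}(\Sigma)=0$ such that $\phi\in C^{1,\alpha}(\Omega\setminus\Sigma)$ and $R\in C^\alpha(\Omega\setminus\Sigma)$. If $2<p<3$, then $\Sigma$ has no accumulation point in $\Omega$.
\end{theorem}

The proof in \cite{LW} follows H\'elein \cite{Hel}, Evans \cite{Ev} and Toro--Wang \cite{TW}. It is a blow-up argument that needs the div-curl lemma in the Hardy space, the duality with BMO, and the Lipschitz estimate for the $p$-Laplace system. Discreteness is obtained from defect measures and Marstrand's theorem; compare Naber--Valtorta--Veronelli \cite{NVV}. In related problems, Hardy spaces have been avoided by Chanillo \cite{Cha}, Haj\l asz--Strzelecki \cite{HS} and Chang--Wang--Yang \cite{CWY}, and blow-up has been avoided by Chu--Liu \cite{CL}.

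Our proof uses none of these tools, and it never compares $R$ with the solution of another equation. We test the equation once, with a \emph{radial} cutoff function. The cutoff error then contains the radial derivative of $R$, so it is controlled by the increment of the monotone energy. This gives decay immediately. Discreteness follows by placing a small ball inside a thin annulus.

\begin{definition}
A weak solution is \emph{stable} if $\frac{d^2}{dt^2}\big|_{t=0}\Coss(\phi_t,R_t)\ge0$ for every $C^2$ curve $(\phi_t,R_t)$ in $H^1(\Omega,\R^3)\times W^{1,p}(\Omega,SO(3))$ that passes through $(\phi,R)$ at $t=0$ and agrees with it outside a compact subset of $\Omega$.
\end{definition}

\begin{theorem}\label{main2}
Let $2\le p<3$ and let $(\phi,R)$ be a stable stationary weak solution. Then $\phi\in C^{1,\alpha}(\Omega)$ and $R\in C^\alpha(\Omega)$ for some $\alpha\in(0,1)$.
\end{theorem}

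For $p\le\frac{32}{15}$ this is \cite[Theorem 1.5]{LW}, and the remaining range is the first question in \cite[Remark 1.6]{LW}. The known route is to prove strong convergence to a tangent map and then to exclude stable tangent maps into $\Sp^3$. The latter step is due to Schoen--Uhlenbeck \cite{SU} for $p=2$. For $p>2$ it was carried out with Bochner and Kato inequalities, in growing ranges of $p$, by Gastel \cite{Gas}, Mazowiecka--Mi\'skiewicz \cite{MM} and others. Recently Mazowiecka--Mi\'skiewicz--Tokarczuk \cite{MMT} reached all $p\in(2,3)$ in this way, for minimizing $p$-harmonic maps.

For $p=2$ and smooth tangent maps, X.~Li \cite{XL} replaced the Bochner formula by the Poincar\'e inequality, testing stability with conformal fields corrected by Killing fields. The fields $V_i$ in Section 5 are those of \cite{XL}, with a different center. We show that they work for every $p\in[2,3)$, and that they can be applied to the solution itself, before any limit is taken. Consequently we need no strong $W^{1,p}$ convergence, no equation or regularity for tangent maps, and no second derivatives of $R$.

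\begin{remark}
Apart from basic properties of Sobolev spaces and covering spaces, we quote only the following facts.
\begin{enumerate}
\item[(F1)] The Hardy--Littlewood maximal operator is bounded on $L^p(\R^3)$.
\item[(F2)] Let $\phi\in H^1$ solve $\Delta\phi=\dv A+g$ with $g\in L^\infty$. If $A\in H^1$, then $\phi\in H^2_{\rm loc}$. If $A\in C^\alpha$ with $0<\alpha<1$, then $\phi\in C^{1,\alpha}$ \cite[Theorem 8.8 and \S8.11]{GT}.
\item[(F3)] If $0<\alpha<1$ and $r^{p-3-p\alpha}\int_{B_r(x)}|\nabla R|^p$ is bounded for $x\in B_\delta(x_0)$ and $0<r\le\delta$, then $R$ is $C^\alpha$ near $x_0$ \cite[Theorem 7.19]{GT}.
\item[(F4)] If $g\in L^1(\Omega)$ and $0<s<3$, then $r^{-s}\int_{B_r(x)}|g|\to0$ as $r\to0$ for $H^s$-almost every $x\in\Omega$ \cite[\S2.4.3]{EG}.
\item[(F5)] If $z\in H^1(\Sp^2)$ has mean zero, then $2\int_{\Sp^2}|z|^2\le\int_{\Sp^2}|\nabla z|^2$.
\end{enumerate}
\end{remark}

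Section 2 contains the monotonicity inequality. Section 3 puts \eqref{eqR} in divergence form and constructs the test function. Theorem \ref{main1} is proved in Section 4, and Theorem \ref{main2} in Section 5. We write $B_r=B_r(0)$, $\rho$ for the distance to the origin, and $d(x)=\min\{1,\operatorname{dist}(x,\partial\Omega)\}$. Constants denoted by $C$ depend only on $p$ and $\|G\|_{L^2(\Omega)}$.

\section{Stationarity and monotonicity for the microrotation}

From now on $(\phi,R)$ is a stationary weak solution. We first remove the energy of $\phi$ from the stationarity condition. After that, $\phi$ enters the analysis of $R$ only through the fact that $G\in L^2$.

\begin{lemma}
For all $Y\in C_0^\infty(\Omega,\R^3)$, with summation over $i$ and $j$,
\begin{equation}\label{stat}
\int_\Omega\Big(p|\nabla R|^{p-2}\la\partial_iR,\partial_jR\ra\,\partial_iY^j-|\nabla R|^p\dv Y+\la G,Y\cdot\nabla R\ra\Big)=0.
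\end{equation}
\end{lemma}

\begin{proof}
Let $(\phi_t,R_t)=(\phi,R)\circ(\mathrm{id}+tY)$. By a change of variables, the first two terms of \eqref{stat} give the derivative of $\int|\nabla R_t|^p$ at $t=0$. The rest of \eqref{split} is a continuous quadratic polynomial in $(\phi,R)\in H^1\times L^2$. Its derivative in $R$ is $G$, and its derivative in $\phi$ vanishes on $H^1_0$ by \eqref{eqphi}. Since $\phi\in H^2_{\rm loc}$ by (F2), the curve $(\phi_t,R_t)$ is differentiable in $H^1\times L^2$ at $t=0$, with velocity $(Y\cdot\nabla\phi,Y\cdot\nabla R)\in H^1_0\times L^2$. The chain rule gives \eqref{stat}.
\end{proof}

For $0<r<d(x)$ and $y\in B_1$ set
\[
\theta(x,r)=r^{p-3}\int_{B_r(x)}|\nabla R|^p,\qquad R_{x,r}(y)=R(x+ry),\qquad G_{x,r}(y)=r^pG(x+ry).
\]
The pair $(R_{x,r},G_{x,r})$ satisfies \eqref{eqR} in $B_1$, and
\begin{equation}\label{scale}
\int_{B_1}|\nabla R_{x,r}|^p=\theta(x,r),\qquad \|G_{x,r}\|_{L^2(B_1)}\le r^{p-\frac32}\|G\|_{L^2(\Omega)}\le C\sqrt r.
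\end{equation}
The classical computation (see Price \cite{Pr}) now gives a monotone quantity.

\begin{corollary}
There is $K>0$, depending only on $p$ and $\|G\|_{L^2(\Omega)}$, such that
\[
E(x,r)=e^{K\sqrt r}\big(1+\theta(x,r)\big)-1
\]
satisfies, for $0<r<d(x)$ and $0<\tau<1$,
\begin{equation}\label{mono}
(1-\sqrt\tau)\sqrt r+\int_{B_1\setminus B_\tau}|\nabla R_{x,r}|^{p-2}|\partial_\rho R_{x,r}|^2\le E(x,r)-E(x,\tau r).
\end{equation}
\end{corollary}

\begin{proof}
Assume $x=0$. In \eqref{stat} take $Y(y)=\chi(|y|)y$, and let $\chi$ approximate the indicator function of $[0,s]$. For almost every $s<d(0)$ we obtain
\[
\partial_s\theta(0,s)=p\,s^{p-3}\int_{\partial B_s}|\nabla R|^{p-2}|\partial_\rho R|^2-s^{p-4}\int_{B_s}\la G,y\cdot\nabla R\ra.
\]
By H\"older's inequality, the absolute value of the last term is at most
\[
s^{p-3}\|G\|_{L^2}\|\nabla R\|_{L^2(B_s)}\le Cs^{p-\frac52}\theta^{1/p}\le Cs^{-1/2}(1+\theta).
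\]
With $K=2C+1$ it follows that
\[
\partial_sE(0,s)\ge\frac1{2\sqrt s}+s^{p-3}\int_{\partial B_s}|\nabla R|^{p-2}|\partial_\rho R|^2.
\]
Integrate over $\tau r<s<r$, use $s^{p-3}\ge r^{p-3}$, and rescale.
\end{proof}

In particular $E(x,\cdot)$ is increasing, and $\theta\le E\le C(\theta+\sqrt r)$. The density
\[
\Theta(x)=\lim_{r\to0}E(x,r)=\lim_{r\to0}\theta(x,r)\in[0,\infty)
\]
therefore exists at every $x\in\Omega$.

\section{A conservation law and an approximate potential}

Here we prepare the test function for the decay estimate. The matrices $\omega_j=(\partial_jR)R^T$ are skew-symmetric, and $\omega=(\omega_1,\omega_2,\omega_3)$ satisfies $|\omega|=|\nabla R|$. Given $\zeta\in C_0^\infty(\Omega,\R^{3\times3})$, let $A=\frac12(\zeta-\zeta^T)$ and take $\psi=AR$ in \eqref{eqR}. Since $\la\partial_jR,A\partial_jR\ra=0$, we have $\la\nabla R,\nabla\psi\ra=\la\omega,\nabla A\ra=\la\omega,\nabla\zeta\ra$. Hence
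\begin{equation}\label{cons}
\Big|\int|\nabla R|^{p-2}\la\omega,\nabla\zeta\ra\Big|\le\int|G||\zeta|.
\end{equation}
By density this holds for all $\zeta\in W^{1,p}_0$. It is the conservation law used in \cite{Hel,TW,LW}.

To recover the energy from \eqref{cons}, we need a gradient close to $\omega$. The construction below combines the averaged homotopy of the Poincar\'e lemma, as in Iwaniec--Lutoborski \cite{IL}, with Hedberg's splitting of scales \cite{Hed}. It plays the role of the div-curl estimates in \cite{Cha,HS}, and it does not use any equation.

\begin{lemma}\label{pot}
Let $R\in W^{1,p}(B_1,SO(3))$ satisfy $s^{p-3}\int_{B_s(y)}|\nabla R|^p\le\epsilon^p$ for every ball $B_s(y)\subset B_1$. Then there is $\xi\in W^{1,p}(B_1,\R^{3\times3})$ such that
\[
\|\xi\|_{L^p(B_1)}\le C\|\nabla R\|_{L^p(B_1)},\qquad \|\omega-\nabla\xi\|_{L^p(B_1)}\le C\epsilon\|\nabla R\|_{L^p(B_1)}.
\]
\end{lemma}

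\begin{proof}
Let $m$ be the maximal function of $|\nabla R|\mathbf 1_{B_1}$. Fix $0\le\kappa\in C_0^\infty(B_1)$ with $\int\kappa=1$, and define
\[
U(x,s)=\int_{B_1}R\big((1-s)x+sz\big)\kappa(z)\,dz,\qquad x\in B_1,\quad 0<s\le1.
\]
This function is smooth and bounded, and $U(\cdot,1)$ is constant. It is an average of $R$ over the ball $B_s((1-s)x)\subset B_1\cap B_{2s}(x)$. Differentiating under the integral sign, and using the hypothesis with H\"older's inequality, we get
\begin{equation}\label{Ubound}
|\nabla U|+|\partial_sU|\le Cs^{-3}\int_{B_s((1-s)x)}|\nabla R|\le C\min\{m(x),\epsilon/s\}.
\end{equation}
Now integrate the identity
\[
\partial_s\big(\partial_jU\,U^T\big)-\partial_j\big(\partial_sU\,U^T\big)=\partial_jU\,\partial_sU^T-\partial_sU\,\partial_jU^T
\]
over $\delta<s<1$. With $\omega^\delta=(\nabla U\,U^T)(\cdot,\delta)$ and $\xi^\delta=-\int_\delta^1\partial_sU\,U^T\,ds$, the bound \eqref{Ubound} gives
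\[
|\omega^\delta-\nabla\xi^\delta|\le C\int_0^\infty\min\{m,\epsilon/s\}^2\,ds=2C\epsilon m,\qquad |\omega^\delta|+|\xi^\delta|\le Cm.
\]
By (F1), $\|m\|_{L^p}\le C\|\nabla R\|_{L^p(B_1)}$. As $\delta\to0$, $\omega^\delta\to\omega$ at the common Lebesgue points of $R$ and $\nabla R$, hence in $L^p$ by dominated convergence. The $\xi^\delta$ are bounded in $W^{1,p}(B_1)$, and a weak limit $\xi$ along a sequence $\delta\to0$ satisfies both estimates.
\end{proof}

\section{Energy decay and partial regularity of stationary solutions}

Theorem \ref{main1} rests on the following lemma. Its proof is a form of Widman's hole filling \cite{Wid}, in which the energy of an annulus is replaced by the increment of $E$.

\begin{lemma}\label{decay}
There are $\epsilon_0\in(0,1)$ and $\lambda\in[\frac34,1)$, depending only on $p$ and $\|G\|_{L^2(\Omega)}$, with the following property. If $r<d(x)$ and $\theta(y,s)\le\epsilon_0^p$ for every ball $B_s(y)\subset B_r(x)$, then
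\[
E(x,r/2)\le\lambda E(x,r).
\]
\end{lemma}

\begin{proof}
Put $E=E(x,r)$ and $D=E-E(x,r/2)$, so that $0\le D\le E$. In this proof we write $R,G$ for $R_{x,r},G_{x,r}$, and norms are taken over $B_1$. By \eqref{scale} and \eqref{mono},
\[
\|\nabla R\|_{L^p}^p\le\min\{E,1\},\qquad \sqrt r+\|G\|_{L^2}+\int_{B_1\setminus B_{1/2}}|\nabla R|^{p-2}|\partial_\rho R|^2\le CD.
\]
Let $\xi$ be given by Lemma \ref{pot}. Fix a radial $\eta\in C_0^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Multiply the identity
\[
\eta\,\omega_j=\eta(\omega_j-\partial_j\xi)+\partial_j(\eta\xi)-\xi\,\partial_j\eta
\]
by $|\nabla R|^{p-2}\omega_j$, sum over $j$, and integrate. To the middle term apply \eqref{cons}. In the last term use $\sum_j\omega_j\partial_j\eta=\eta'(\partial_\rho R)R^T$. We find
\begin{align*}
\int_{B_{1/2}}|\nabla R|^p
&\le\|\nabla R\|_{L^p}^{p-1}\|\omega-\nabla\xi\|_{L^p}+\|G\|_{L^2}\|\xi\|_{L^2}
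+C\int_{B_1\setminus B_{1/2}}|\nabla R|^{p-2}|\partial_\rho R||\xi|\\
&\le C\epsilon_0E+CD+C\sqrt{DE}.
\end{align*}
For the last integral we used the Cauchy--Schwarz inequality and $\int|\nabla R|^{p-2}|\xi|^2\le CE$.

The left side equals $2^{p-3}\theta(x,r/2)$, and $E=D+E(x,r/2)\le D+C(\theta(x,r/2)+\sqrt r)$. Since $D\le\sqrt{DE}$, we conclude that
\[
E\le C_0\epsilon_0E+C_0\sqrt{DE},
\]
where $C_0\ge1$ does not depend on $\epsilon_0$. Choose $\epsilon_0=1/(2C_0)$. Then $D\ge\epsilon_0^2E$, which is the assertion with $\lambda=1-\epsilon_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\Sigma=\{x\in\Omega:\Theta(x)\ge\epsilon_0^p\}$. By (F4), $H^{3-p}(\Sigma)=0$. Define $\alpha\in(0,1)$ by $2^{-p\alpha}=\lambda$.

Let $x_0\in\Omega\setminus\Sigma$, and choose $r_0<d(x_0)$ with $E(x_0,r_0)<\epsilon_0^p$. By continuity there is $\delta\in(0,r_0)$ such that $r_0<d(y)$ and $E(y,r_0)<\epsilon_0^p$ for all $y\in B_{2\delta}(x_0)$. By monotonicity this ball misses $\Sigma$, so $\Sigma$ is relatively closed. For the same reason, Lemma \ref{decay} applies to every $B_r(x)$ with $x\in B_\delta(x_0)$ and $r\le\delta$. Iteration gives
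\[
\theta(x,r)\le E(x,r)\le\lambda^{-1}(r/\delta)^{p\alpha}
\]
for these balls. Thus $R$ is $C^\alpha$ near $x_0$ by (F3), and $\phi$ is $C^{1,\alpha}$ near $x_0$ by \eqref{eqphi} and (F2).

Now let $p>2$. Suppose that $x_k\in\Sigma$, $x_0\in\Omega$ and $0<r_k=|x_k-x_0|\to0$. Fix $\tau\in(0,\frac12)$. The ball $B_{\tau r_k}(x_k)$ lies in the annulus $B_{(1+\tau)r_k}(x_0)\setminus B_{(1-\tau)r_k}(x_0)$, so for large $k$
\[
\theta(x_k,\tau r_k)\le\tau^{p-3}\Big[(1+\tau)^{3-p}\theta\big(x_0,(1+\tau)r_k\big)-(1-\tau)^{3-p}\theta\big(x_0,(1-\tau)r_k\big)\Big].
\]
Since $E(x_k,\tau r_k)\ge\epsilon_0^p$ and $r_k\to0$, the lower limit of the left side is at least $\epsilon_0^p$. Hence
\[
\epsilon_0^p\le\tau^{p-3}\big[(1+\tau)^{3-p}-(1-\tau)^{3-p}\big]\Theta(x_0)\le C\tau^{p-2}\,\Theta(x_0).
\]
This is false for small $\tau$.
\end{proof}

\section{Full regularity of stable stationary solutions}

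We now assume that $(\phi,R)$ is also stable, and we prove that $\Theta\equiv0$. As in \cite{Gas}, we work on the double cover $\pi:\Sp^3\to SO(3)$, given in quaternions by $\pi(q)y=qy\bar q$. It satisfies $|d\pi_q(X)|^2=8|X|^2$ for $X\in T_q\Sp^3$. The first lemma is a special case of the lifting theorem in \cite{BC}; Theorem \ref{main1} gives a quick proof.

\begin{lemma}\label{lift}
If $r<d(x)$, then $R_{x,r}=\pi\circ u$ for some $u\in W^{1,p}(B_1,\Sp^3)$.
\end{lemma}

\begin{proof}
The map $R_{x,r}$ is continuous off a relatively closed set $S\subset B_1$ with $H^1(S)=0$. Let $\ell$ be a closed segment in $B_1\setminus S$. The angle around the line through $\ell$ is locally Lipschitz off that line, so its values on $S$ form a null set. Hence, for almost every $y\in B_1$, the solid triangle spanned by $\ell$ and $y$ misses $S$. It follows that $B_1\setminus S$ is connected, and that every polygonal loop in it can be contracted by coning to a suitable $y$. So $B_1\setminus S$ is simply connected, and $R_{x,r}$ has a continuous lift $u$ there. Since $\pi$ is a local isometry up to scale, $u\in W^{1,p}(B_1\setminus S)$. Almost every line parallel to a coordinate axis misses $S$, so $u\in W^{1,p}(B_1)$.
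\end{proof}

The next lemma turns stability into an inequality of Caccioppoli type.

\begin{lemma}\label{cacc}
Let $u$ be as in Lemma \ref{lift}, let $a\in\R^4$, and let $\eta=\eta(\rho)$ with $\eta\in C_0^\infty((0,1))$. Then
\begin{equation}\label{caccineq}
\begin{split}
(3-p)\int_{B_1}\eta^2|\nabla u|^p\le{}&3(p-1)\int_{B_1}(\eta')^2|u-a|^2|\nabla u|^{p-2}\\
&+C'\int_{\operatorname{supp}\eta}\big(|\nabla u|^{p-2}|\partial_\rho u|+|G_{x,r}|\big),
\end{split}
\end{equation}
where $C'$ depends only on $p$, $a$ and $\eta$.
\end{lemma}

\begin{proof}
Let $v\in W^{1,p}\cap L^\infty(B_1,\R^4)$ have compact support and satisfy $\la v,u\ra=0$. The curve $u_t=(u+tv)/\sqrt{1+t^2|v|^2}$ is smooth in $W^{1,p}\cap L^\infty$ and takes values in $\Sp^3$. Pointwise,
\[
|\nabla u_t|^2=|\nabla u|^2+2t\la\nabla u,\nabla v\ra+t^2\big(|\nabla v|^2-|v|^2|\nabla u|^2\big)+O(t^3).
\]
So the first and second derivatives of $\frac1p|\nabla u_t|^p$ at $t=0$ are
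\begin{align*}
L(v)&=|\nabla u|^{p-2}\la\nabla u,\nabla v\ra,\\
Q(v)&=|\nabla u|^{p-2}\big(|\nabla v|^2-|v|^2|\nabla u|^2\big)+(p-2)|\nabla u|^{p-4}\la\nabla u,\nabla v\ra^2,
\end{align*}
where the last term is zero on $\{\nabla u=0\}$. Keep $\phi$ fixed, and vary $R$ inside $B_r(x)$ by $R_t(x+ry)=\pi(u_t(y))$. By \eqref{split},
\[
\Coss(\phi,R_t)=\mathrm{const}+r^{3-p}\int_{B_1}\big(8^{p/2}|\nabla u_t|^p+\la G_{x,r},\pi(u_t)\ra\big).
\]
At $t=0$ the first derivative vanishes by \eqref{eqR}, and the second is nonnegative by stability. Therefore
\begin{equation}\label{var}
\int_{B_1} L(v)\ge-C\int_{B_1}|G_{x,r}||v|,\qquad \int_{B_1} Q(v)\ge-C\int_{B_1}|G_{x,r}||v|^2.
\end{equation}

Let $e_1,\dots,e_4$ be the standard basis of $\R^4$, and put
\[
b=u-a,\qquad h=\la b,u\ra,\qquad V_i=he_i-u^ib,\qquad W=2(1+h)(hu-b).
\]
The fields $V_i$ (see \cite{XL}) and $W$ are orthogonal to $u$. For $X=\partial_ju$ we have $\la X,u\ra=0$, $\partial_jh=\la b,X\ra$ and $\partial_jV_i=\la b,X\ra e_i-X^ib-u^iX$. These give
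\begin{align*}
\sum_i|V_i|^2&=2h^2+|b|^2\le3|b|^2,\\
\sum_i|\nabla V_i|^2&=2|\nabla h|^2+(1+|b|^2)|\nabla u|^2,\\
\la\nabla u,\nabla V_i\ra&=-u^i|\nabla u|^2,\\
\la\nabla u,\nabla W\ra&=-2|\nabla h|^2+2(h^2-1)|\nabla u|^2.
\end{align*}
Thus $\sum_iQ(V_i)=|\nabla u|^{p-2}\big(2|\nabla h|^2+(p-1-2h^2)|\nabla u|^2\big)$, and we obtain the pointwise identity
\begin{equation}\label{key}
\sum_iQ(V_i)+L(W)=(p-3)|\nabla u|^p.
\end{equation}
Since $\eta$ is radial, $L(\eta^2W)=\eta^2L(W)+2\eta\eta'|\nabla u|^{p-2}\la W,\partial_\rho u\ra$. Likewise, using $\la V_i,\partial_\rho u\ra^2\le|V_i|^2|\nabla u|^2$,
\begin{align*}
Q(\eta V_i)\le{}&\eta^2Q(V_i)+(p-1)(\eta')^2|V_i|^2|\nabla u|^{p-2}\\
&+2\eta\eta'|\nabla u|^{p-2}\big\la V_i,\ \partial_\rho V_i-(p-2)u^i\partial_\rho u\big\ra.
\end{align*}
The terms containing $\eta\eta'$ are bounded by $C'|\nabla u|^{p-2}|\partial_\rho u|$. Add the first inequality in \eqref{var} for $v=\eta^2W$ to the second for $v=\eta V_1,\dots,\eta V_4$. Then \eqref{key} gives \eqref{caccineq}.
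\end{proof}

The center $a$ will be chosen by the following form of the Poincar\'e inequality.

\begin{lemma}\label{poin}
For every $w\in W^{1,p}(\Sp^2,\Sp^3)$ there is $a\in\R^4$ with
\[
\|w-a\|_{L^p(\Sp^2)}^2\le\frac{p^2}8\,\|\nabla w\|_{L^p(\Sp^2)}^2.
\]
\end{lemma}

\begin{proof}
Let $a$ minimize $\int_{\Sp^2}|w-a|^{1+p/2}$. Then $z=|w-a|^{p/2-1}(w-a)$ has mean zero, and $|\nabla z|\le\frac p2|w-a|^{p/2-1}|\nabla w|$. By (F5) and H\"older's inequality,
\[
2\|w-a\|_{L^p}^p\le\int_{\Sp^2}|\nabla z|^2\le\frac{p^2}4\|w-a\|_{L^p}^{p-2}\|\nabla w\|_{L^p}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
It suffices to show that the set $\Sigma$ of Section 4 is empty. Suppose that $\Theta(x)>0$ for some $x$, and set $\Lambda=(3-p)8^{-p/2}\Theta(x)$. Take $r_k\to0$, and let $u_k$ be a lift of $R_{x,r_k}$. For $0<s\le1$,
\begin{equation}\label{mass}
\int_{B_s}|\nabla u_k|^p=8^{-p/2}s^{3-p}\theta(x,sr_k)\longrightarrow\frac{\Lambda s^{3-p}}{3-p}.
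\end{equation}
Multiplying by $-g'(s)$ and integrating in $s$, we get
\begin{equation}\label{radial}
\int_{B_1}g(\rho)|\nabla u_k|^p\longrightarrow\Lambda\int_0^1g(s)s^{2-p}\,ds\qquad\text{for all }g\in C_0^\infty((0,1)).
\end{equation}
We have $|\partial_\rho u_k|^p\le|\nabla u_k|^{p-2}|\partial_\rho u_k|^2$. Hence \eqref{mono} and \eqref{scale} show that, for every $\tau\in(0,1)$,
\begin{equation}\label{errors}
\|\partial_\rho u_k\|_{L^p(B_1\setminus B_\tau)}+\|G_{x,r_k}\|_{L^2(B_1)}\longrightarrow0.
\end{equation}

Pass to a subsequence that converges weakly in $W^{1,p}(B_1)$ and strongly in $L^p(B_1)$. By \eqref{errors} the limit has the form $w(y/|y|)$ with $w\in W^{1,p}(\Sp^2,\Sp^3)$. By \eqref{mass} and lower semicontinuity, $\int_{\Sp^2}|\nabla w|^p\le\Lambda$. Lemma \ref{poin} gives $a\in\R^4$ with $\|w-a\|_{L^p(\Sp^2)}^2\le\frac{p^2}8\Lambda^{2/p}$.

Fix $\eta\in C_0^\infty((0,1))$ and write
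\[
I=\int_0^1(\eta')^2s^{4-p}\,ds,\qquad J=\int_0^1\eta^2s^{2-p}\,ds.
\]
Apply \eqref{caccineq} to $u_k$ and let $k\to\infty$. The left side tends to $(3-p)\Lambda J$ by \eqref{radial}. The last integral tends to zero by \eqref{errors}. For the remaining one, H\"older's inequality and \eqref{radial} give
\begin{align*}
\int_{B_1}(\eta')^2|u_k-a|^2|\nabla u_k|^{p-2}
&\le\Big(\int_{B_1}(\eta')^2\rho^{2-p}|u_k-a|^p\Big)^{\frac2p}\Big(\int_{B_1}(\eta')^2\rho^2|\nabla u_k|^p\Big)^{1-\frac2p}\\
&\longrightarrow I\,\|w-a\|_{L^p(\Sp^2)}^2\,\Lambda^{1-\frac2p}\le\frac{p^2}8\Lambda I.
\end{align*}
After division by $\Lambda$,
\begin{equation}\label{hardy}
(3-p)J\le\tfrac38(p-1)p^2\,I.
\end{equation}

As in \cite{SU}, we now choose $\eta$ nearly optimal in Hardy's inequality. Let $\eta(s)=s^{-(3-p)/2}\chi(\log s)$ with $0\ne\chi\in C_0^\infty((-\infty,0))$. Then
\[
J=\int\chi^2,\qquad I=\int(\chi')^2+\frac{(3-p)^2}4\int\chi^2.
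\]
Dilating $\chi$ makes $I/J$ tend to $(3-p)^2/4$. Since $(p-1)(3-p)\le1$ and $p<3$, inequality \eqref{hardy} yields
\[
1\le\frac3{32}\,(p-1)(3-p)\,p^2\le\frac{27}{32}.
\]
This contradiction shows that $\Theta\equiv0$, and so $\Sigma=\emptyset$.
\end{proof}

\end{document}
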